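\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\T{\mathsf{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\title{Hofer geometry and autonomous flows near a Lagrangian submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Polterovich and Shelukhin conjectured that every closed symplectic manifold has Hamiltonian diffeomorphisms lying arbitrarily far, in Hofer's metric, from all autonomous ones. We prove this whenever the manifold contains one weakly exact Lagrangian submanifold whose fundamental group is not virtually nilpotent. The diffeomorphisms can be supported in any neighborhood of the Lagrangian, and the result also holds in Liouville manifolds such as cotangent bundles. In particular the conjecture holds for $M\times\overline{M}$ for every closed symplectically aspherical $M$ whose fundamental group has superpolynomial growth. The proof constructs convex Hamiltonians, autonomous away from the zero section, for which a minimizing periodic orbit is separated from its time translates by an arbitrarily high action barrier. The barrier is raised inductively using infinite conjugacy classes, and is detected by the loop rotation on filtered Floer homology.
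\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(P,\omega)$ is a connected symplectic manifold which is either closed or the completion of a Liouville domain. A function $H\co [0,1]\times P\to\R$ generates an isotopy $\phi_H^t$ through the vector field $X_H$ given by $\omega(\cdot,X_H)=dH_t$. We write
\[ \|H\|=\int_0^1\left(\max H_t-\min H_t\right)dt. \]
The time-one maps of compactly supported functions form the group $Ham(P,\omega)$, on which Hofer's metric is $d(\phi,\psi)=\inf\{\|H\|\mid \phi_H^1=\phi^{-1}\psi\}$. Let $Aut(P,\omega)$ be the subset of time-one maps of compactly supported time-independent functions.

Much of what is known about $d$ at large scales comes from $Aut(P,\omega)$. For instance, Usher \cite{U} found infinite-dimensional normed spaces inside the Hamiltonian groups of many cotangent bundles, and these consist of reparametrized geodesic flows supported near the zero section. It is natural to ask whether such maps account for the whole group up to bounded error. Polterovich and Shelukhin \cite{PS16} conjectured that for closed $P$ they never do:
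\begin{equation}\label{conj} \sup_{\phi\in Ham(P,\omega)}d(\phi,Aut(P,\omega))=\infty. \end{equation}
This is Problem 22 in \cite{MS}. We show that (\ref{conj}) follows from a mild condition on the fundamental group of a single Lagrangian submanifold. Recall that a Lagrangian $N\subset P$ is \emph{weakly exact} if $\omega$ vanishes on $\pi_2(P,N)$.

\begin{theorem}\label{main}
Let $N\subset P$ be a closed connected weakly exact Lagrangian submanifold such that $\pi_1(N)$ is not virtually nilpotent. Then for every neighborhood $U$ of $N$ and every $C>0$ there is $\phi\in Ham(P,\omega)$, generated by a Hamiltonian supported in $U$, such that
\[ d(\phi,Aut(P,\omega))\geq C. \]
\end{theorem}

By Gromov's theorem, the hypothesis on $\pi_1(N)$ excludes exactly the groups of polynomial growth. Nothing is assumed about the curvature, orientability or Maslov class of $N$, and $\pi_1(N)\to\pi_1(P)$ need not be injective. The theorem applies to the zero section of $T^*N$, and it gives the following closed examples.

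\begin{cor}\label{examples}
The conjecture (\ref{conj}) holds for:
\begin{itemize}
\item[(i)] $(M\times M,\sigma\oplus(-\sigma))$, where $(M,\sigma)$ is any closed connected symplectic manifold with $\sigma|_{\pi_2(M)}=0$ and $\pi_1(M)$ not virtually nilpotent;
\item[(ii)] any closed $P$ with $\omega|_{\pi_2(P)}=0$ containing a closed connected $\pi_1$-injective Lagrangian which admits a nonflat metric of nonpositive sectional curvature;
\item[(iii)] any closed Hermitian locally symmetric manifold of noncompact type, not covered by a polydisk, which has an antiholomorphic isometric involution with a fixed point.
\end{itemize}
\end{cor}

\begin{proof}
Suppose that $\omega|_{\pi_2(P)}=0$. A $\pi_1$-injective Lagrangian is then weakly exact. So is a component of the fixed locus of an antisymplectic involution, since a disk with boundary on it doubles to a sphere of twice the area. For (i), use the diagonal. For (ii), recall that a closed nonpositively curved manifold with virtually solvable fundamental group is flat \cite{GW}. In (iii) a component of the fixed locus is totally geodesic. If it were flat, the rank of the symmetric space would equal its complex dimension, which happens only for polydisks.
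\end{proof}

Item (iii) includes all ball quotients of complex dimension at least two that have a real point. It also includes manifolds whose fundamental groups have property (T), such as the torsion-free principal congruence quotients of the Hermitian symmetric space of $x_1^2+\dots+x_n^2-\sqrt2(y_1^2+y_2^2)$ for $n\geq3$, with the involution $y_2\mapsto -y_2$.

We do not prove (\ref{conj}) in general. Our method says nothing about closed manifolds with $\omega|_{\pi_2(P)}\neq 0$, such as $\mathbb{C}P^n$.

Theorem \ref{main} comes from a result in the calculus of variations. Fix a Riemannian metric $g$ on $N$ and put $D(\rho)=\{(q,p)\in T^*N\mid |p|\leq\rho\}$. Suppose that $H\co(\R/\Z)\times T^*N\to\R$ is smooth, has positive definite fiberwise Hessian, and equals $a|p|^2+b$ outside a compact set, for constants $a>0$ and $b$. We call such a function \emph{convex}. Its Legendre transform $L(t,q,v)=\max_p\left(p(v)-H(t,q,p)\right)$ defines an action functional on loops of period three:
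\[ \cS_H\co W^{1,2}(\R/3\Z,N)\to\R,\qquad \cS_H(q)=\int_0^3L(t,q,\dot q)\,dt. \]

\begin{dfn}\label{barrier}
Let $r,R>0$. A convex Hamiltonian $H$ has an \emph{$(r,R)$-barrier} if:
\begin{itemize}
\item[(a)] For $|p|\geq r$ we have $H(t,q,p)=h(|p|)$, where $\rho h'(\rho)-h(\rho)>R$ for all $\rho\geq r$.
\item[(b)] $\cS_H\geq0$, and $\cS_H$ vanishes at exactly three loops $\gamma_j=\gamma_0(\cdot+j)$, $j\in\Z/3\Z$. These are contractible and are nondegenerate critical points.
\item[(c)] The $\gamma_j$ lie in three different path components of $\{\cS_H\leq R\}$.
\end{itemize}
\end{dfn}

\begin{theorem}\label{exist}
Let $(N,g)$ be a closed connected Riemannian manifold with $\pi_1(N)$ not virtually nilpotent. For all $r,R>0$ there is a convex Hamiltonian with an $(r,R)$-barrier.
\end{theorem}

\begin{theorem}\label{criterion}
Let $N\subset P$ be a closed connected weakly exact Lagrangian, and identify $D(5r)$ with a Weinstein neighborhood of $N$. Let $H$ have an $(r,R)$-barrier. Let $\bar H\co(\R/\Z)\times P\to\R$ be a smooth function which equals $H$ on $D(3r)$, is time-independent outside $D(r)$, and is constant outside $D(4r)$. Then
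\[ d(\phi_{\bar H}^1,Aut(P,\omega))\geq \frac R3-1. \]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorems \ref{exist} and \ref{criterion}]
Choose $r$ so that $D(5r)$ is a Weinstein neighborhood of $N$ inside $U$. Apply the two theorems with $R=3C+3$. After subtracting a constant, $\bar H$ is supported in $U$.
\end{proof}

\subsection{Related work}
Polterovich and Shelukhin \cite{PS16} proved (\ref{conj}) for surfaces of genus at least four and for their products with symplectically aspherical manifolds. They introduced the obstruction that we use: rotating loops acts trivially on the filtered Floer homology of an autonomous Hamiltonian. Chor then treated genus two and three, and Khanevsky the torus. The sphere was settled recently in \cite{PS26}, where this history is surveyed. Further products appear in \cite{PSS,Z}, and Wang \cite{W} obtained another class of higher-dimensional examples. Several of these papers also bound the distance to the set of $k$th powers, which we do not.

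The argument of \cite{PS16} lists the periodic orbits of an explicit ``eggbeater'' map in a well-chosen noncontractible class. We work with contractible orbits, and we identify only three of them.

Near a Lagrangian, large abelian subgroups were constructed by Py \cite{Py} for $\pi_1$-injective Lagrangians of nonpositive curvature, and by Usher \cite{U} in cotangent bundles under a hypothesis on the indices of geodesics. Feng and Zhang \cite{FZ} obtained infinite-dimensional quasi-flats for all disk cotangent bundles. Theorem \ref{main} shows that, for the groups in question, the same neighborhoods support diffeomorphisms far from every autonomous flow on $P$.

Our Floer-theoretic inputs are the isomorphism of Abbondandolo and Schwarz \cite{AS} and the integrated maximum principle of Abouzaid and Seidel \cite{AbS}. The latter is used as in Viterbo's transfer construction; see \cite{GT} for such localization inside closed aspherical manifolds. The passage to a quotient with infinite conjugacy classes goes back to Duguid and McLain \cite{DM}, and plays a similar role for random walks in \cite{FHTV}. The induction in Section \ref{estimate} resembles the recursive lower bounds for reversible pebbling and for energy barriers in the East model \cite{CDG}.

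\subsection{Summary of the proof}
We move three points around $N$, so that they are cyclically permuted after one period. We then build a Lagrangian function which vanishes precisely along their tracks. Condition (a) limits how rigid this function can be: a path can hop from one track to another for an action comparable to $r$ times the distance. So the barrier in (c) must have a global cause.

Lift the tracks to a covering space of $N$. A path of bounded action follows these lifts, with a bounded number of hops of bounded size. To deform one lift into another, a cluster of hops has to sweep through the whole time interval. The lifts on the two sides of the cluster must be close to each other wherever the cluster is. If they differ by a deck transformation $x\neq1$, then after the track has moved by $y$ their distance is measured by $y^{-1}xy$. When conjugacy classes are infinite we can make this large. A cluster might try to get past by spreading out, and we prevent this by nesting the construction. Each level of nesting raises the barrier by a fixed amount.

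For Theorem \ref{criterion}, we show that below action $R$ the Floer complex of $\bar H$ in $P$ maps onto a summand of the Morse complex of $\cS_H$. Up to a small perturbation, the kernel is the Floer complex of an autonomous Hamiltonian. The rotation permutes the components containing the $\gamma_j$ and acts trivially on the homology of the kernel. Hence it acts nontrivially on the Floer homology of $\bar H$ across a long interval of actions.

\subsection{Outline of the paper}
Section \ref{gens} recalls the loop rotation and proves a confinement lemma for Floer trajectories. Section \ref{convex} proves Theorem \ref{criterion}. Section \ref{estimate}, which uses no Floer theory, proves Theorem \ref{exist}.

\section{Generalities on the Floer complex and the loop rotation}\label{gens}

Let $N\subset D(5r)\subset P$ be as in Theorem \ref{criterion}, so that $\omega=d\theta$ on $D(5r)$, where $\theta=p\,dq$. Weak exactness implies that $\omega|_{\pi_2(P)}=0$.

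\begin{lemma}\label{primitive}
On the universal cover $\tilde P$, the lift of $\omega$ has a primitive $\tilde\theta$ which agrees with the lift of $\theta$ over $D(4r)$.
\end{lemma}

\begin{proof}
Since $H_2(\tilde P;\Z)=\pi_2(P)$, the lift of $\omega$ has some primitive $\beta$. Over $D(5r)$ the form $\beta-\theta$ is closed. A loop in this region is homotopic within it to a loop over $N$, on which the period of $\beta-\theta$ is the area of a disk with boundary on $N$. This area is zero, so $\beta-\theta=df$ over $D(5r)$. Subtract from $\beta$ the differential of a cutoff of $f$.
\end{proof}

For $H\co(\R/\Z)\times P\to\R$ and a contractible loop $x\co\R/3\Z\to P$ with lift $\tilde x$, put
\[ \A_H(x)=\int\tilde x^*\tilde\theta-\int_0^3H(t,x(t))\,dt. \]
The first term is the area of any capping disk, and it equals $\int x^*\theta$ if $x$ lies in $D(4r)$. Critical points of $\A_H$ will be called \emph{orbits}. If $P$ is noncompact we use Hamiltonians which near infinity are linear in the radial coordinate, with one fixed small positive slope, and almost complex structures of contact type there.

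Suppose that the orbits of action at most $a$ are nondegenerate. Let $CF^a(H)$ be the $\Z/2\Z$-vector space generated by the orbits of action less than $a$. We do not use a grading. For a generic $3$-periodic family $J$ of compatible almost complex structures, the differential $\partial$ counts isolated solutions, modulo translation, of
\begin{equation}\label{floer} \partial_su+J(\partial_tu-X_H)=0,\qquad u\co\R\times(\R/3\Z)\to P. \end{equation}
The input is at $s=+\infty$ and the output at $s=-\infty$, so $\partial$ lowers the action. The homology is denoted $HF^a(H)$. For degenerate $H$, and $a$ not a critical value, it is defined by a small perturbation. Continuation maps count solutions of (\ref{floer}) with $s$-dependent data, and they map $HF^a(H)$ to $HF^{a+3e}(H')$ whenever $e\geq\int_0^1\max(H_t-H'_t)\,dt$.

Since $H$ is $1$-periodic, $x\mapsto x(\cdot+1)$ identifies the complexes defined by $J_t$ and $J_{t+1}$. Composing with a continuation map in which only $J$ varies gives a filtered chain map
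\[ \T\co CF^a(H)\to CF^a(H),\qquad \T x=x(\cdot+1)+(\text{orbits of lower action}). \]
On homology $\T$ is independent of choices and commutes with continuation maps. It is the identity on $HF^a(F)$ if $F$ is autonomous, because the shift by $1$ is then joined to the identity through shifts preserving $F$. These facts, and the following consequence, are due to Polterovich and Shelukhin \cite{PS16}; see also \cite{Su}, where no condition on $c_1$ is imposed.

\begin{prop}\label{spread}
Let $F$ be autonomous, let $F'$ be $1$-periodic with $\phi_{F'}^1=\phi_F^1$, and suppose that $\|H-F'\|<C$. Then the image of $\T+1\co HF^a(H)\to HF^a(H)$ maps to zero in $HF^{a+3C}(H)$.
\end{prop}

\begin{proof}
The map $HF^a(H)\to HF^{a+3C}(H)$ factors through some $HF^{a'}(F')$ by continuation maps, which commute with $\T$. The Hamiltonian loop $\phi_{F'}^t\circ(\phi_F^t)^{-1}$ is $1$-periodic and, like every compactly supported Hamiltonian loop, has contractible trajectories. Its action on loops in $P$ therefore identifies $HF^{a'}(F')$ with some $HF^{a''}(F)$, compatibly with $\T$. On the latter space $\T+1=0$.
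\end{proof}

Let $J_g$ be the compatible almost complex structure on $T^*N$ defined by $g$ and its Levi-Civita connection. It satisfies $\theta\circ J_g=d(\frac12|p|^2)$. Given a collar $Z=\{r_0\leq|p|\leq r_1\}$ with $0<r_0<r_1<4r$, call an orbit \emph{inner} if it lies in the interior of $D(r_0)$, and \emph{outer} if it misses $D(r_1)$.

\begin{lemma}\label{confine}
Consider (\ref{floer}) with possibly $s$-dependent data, where $H$ is independent of $s$ outside $D(r_0)$. Assume that on $Z$ we have $J=J_g$ and $H=h(|p|)$, with $\rho h'(\rho)-h(\rho)>R>0$ for $\rho\in[r_0,r_1]$. Let $u$ be a solution whose output is inner and whose input $y$ is either inner, or outer of action less than $R$. Then $u$ has image in $D(r_1)$. In particular $y$ is inner.
\end{lemma}

\begin{proof}
We follow \cite[Lemma 7.2]{AbS}. Choose $\rho\in(r_0,r_1)$ with $u$ transverse to $\partial D(\rho)$. Let $S$ be the preimage of the complement of the interior of $D(\rho)$, and suppose that $S\neq\varnothing$. Then $\partial S$ is compact and nonempty. Since $X_H$ is tangent to $\partial D(\rho)$, transversality and (\ref{floer}) give $\partial_su\neq0$ along $\partial S$.

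Put $e=1$ if $y$ is outer and $e=0$ otherwise. Lifting $u$ to $\tilde P$ and using Lemma \ref{primitive}, we get
\[ 0<\int_S|\partial_su|^2\,ds\wedge dt=e\,\A_H(y)+\int_{\partial S}(u^*\theta-H\,dt). \]
Let $b=\rho h'(\rho)-h(\rho)$. Along $\partial S$, equation (\ref{floer}) gives
\[ u^*\theta-H\,dt=\theta\circ(du-X_H\,dt)+b\,dt=-d\left(\tfrac12|p|^2\circ u\right)\circ j+b\,dt, \]
where $j$ is the complex structure of the cylinder. The first term on the right is nonpositive on positively oriented tangent vectors, since $j$ turns these into $S$, where $|p|$ increases. Also $\int_{\partial S}dt=-3e$ by Stokes' theorem. Thus $0<e(\A_H(y)-3b)$, which is false for both values of $e$.
\end{proof}

The proof uses nothing about the behavior of the data at infinity. So the lemma also holds for convex Hamiltonians on $T^*N$, in every free homotopy class, with $\theta$ as the primitive.

\section{Convex Hamiltonians near a Lagrangian}\label{convex}

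The $3$-periodic trajectories of a convex Hamiltonian $H$ on $T^*N$ project bijectively to the critical points of $\cS_H$, and corresponding points have the same action. We use the following form of \cite[Theorem 3.1]{AS}, with $\Z/2\Z$ coefficients.

\begin{theorem}[Abbondandolo--Schwarz]\label{asthm}
Let $H$ be convex with nondegenerate $3$-periodic trajectories, and let $J$ be generic and uniformly close to $J_g$. There is a chain isomorphism from the Morse complex of $\cS_H$ to the Floer complex of $(H,J)$ on $T^*N$, taken over all free homotopy classes. It sends each critical point to the corresponding trajectory plus trajectories of lower action. In particular the subcomplex of action less than $a$ computes $H_*(\{\cS_H<a\};\Z/2\Z)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that $d(\phi_{\bar H}^1,\phi_F^1)<C:=R/3-1$ for an autonomous $F$. In particular $R>3$. Generate $(\phi_{\bar H}^1)^{-1}\phi_F^1$ by a function $E$ with $\|E\|<C$ which vanishes for $t$ near $0$ and $1$. Then $F'_t=\bar H_t+E_t\circ(\phi_{\bar H}^t)^{-1}$ extends $1$-periodically, and
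\begin{equation}\label{close} \phi_{F'}^1=\phi_F^1,\qquad \|\bar H-F'\|<C. \end{equation}
If $P$ is noncompact, add to each of $\bar H,F,F'$ one autonomous function which has the required slope at infinity and vanishes on a large domain outside which all three are constant. This preserves (\ref{close}).

\emph{Step 1: An autonomous comparison function.}
Extend $h|_{[r,\infty)}$ to $[0,\infty)$ so that $h(|p|)$ is smooth on $T^*N$. Let $\beta$ be a smooth nonincreasing function equal to $1$ on $[0,r]$ and to $0$ on $[2r,\infty)$. Define
\[ \bar G=h(|p|)-A\beta(|p|)\ \text{ on }D(3r),\qquad \bar G=\bar H\ \text{ outside }D(2r). \]
This function is autonomous. An orbit of $\bar G$ at radius $\rho\leq3r$ has action
\[ 3\left(\rho h'(\rho)-h(\rho)\right)+3A\left(\beta(\rho)-\rho\beta'(\rho)\right). \]
For large $A$ we have $\bar G\leq\bar H$, and by Definition \ref{barrier}(a) all these actions exceed $R$.

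\emph{Step 2: Perturbation.}
The lengths of closed geodesics of $N$ form a closed nowhere dense set, and $h''>0$ on $[r,\infty)$. So there are $2r<r_0<r_1<3r$ such that the invariant collar $Z=\{r_0\leq|p|\leq r_1\}$ contains no $3$-periodic trajectory. Let $x_j$ be the orbit of $H$ over $\gamma_j$. It has action zero, so it lies in $D(r)$ by (a).

Choose a $C^2$-small, compactly supported, $1$-periodic function $K$ which vanishes on $Z$ and near the graphs of the $x_j$, such that all $3$-periodic trajectories of $H'=\bar H+K$ are nondegenerate. Put $G'=\bar G+K$. Every orbit of $H'$ or $G'$ is inner or outer. By compactness and the nondegeneracy of the $x_j$, for $K$ small enough:
\begin{itemize}
\item the only inner orbits of $H'$ with nonpositive action are $x_0,x_1,x_2$;
\item all inner orbits of $G'$ have action greater than $R$;
\item $\max|K|<1/6$ and $\|H'-F'\|<C$.
\end{itemize}
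The functions $G'$ and $H'$ have the same outer orbits, with the same actions.

All almost complex structures below equal $J_g$ on $Z$ and are close to $J_g$ on $D(r_1)$. This allows transversality, since no orbit meets $Z$. All homotopies of Hamiltonians are constant or of the form $G'+\chi(s)(H'-G')$ with $\chi$ nonincreasing. As $G'\leq H'$, the resulting maps and chain homotopies preserve the filtration. Lemma \ref{confine} applies to all of them.

\emph{Step 3: The outer subcomplex.}
For $a<R$ let $O^a\subset CF^a(H')$ be spanned by the outer orbits. By Lemma \ref{confine}, $O^a$ is preserved by $\partial$ and $\T$, and the continuation map $\Phi\co CF^a(G')\to CF^a(H')$ takes values in $O^a$. The homotopy is constant near each outer orbit $y$, so $\Phi y$ is $y$ plus orbits of lower action. Hence
\[ \Phi\co CF^a(G')\to O^a \]
is a chain isomorphism. The usual homotopy of homotopies gives a filtered map $\mathcal K$ with
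\begin{equation}\label{homotopy} \T\Phi+\Phi\T=\partial\mathcal K+\mathcal K\partial, \end{equation}
and $\mathcal K$ also takes values in $O^a$ by Lemma \ref{confine}.

\emph{Step 4: The inner quotient.}
Let $I^a=CF^a(H')/O^a$. Its generators are the inner orbits, and by Lemma \ref{confine} its differential counts cylinders in $D(r_1)$. Since no inner orbit has negative action, in $I^a$ with $a>0$ we have
\begin{equation}\label{permute} \partial x_j=0,\qquad \T x_j=x_{j+1}. \end{equation}

Let $H''$ be the convex Hamiltonian on $T^*N$ equal to $H'$ on $D(r_1)$ and to $H$ elsewhere. Its trajectories outside $D(r_1)$ have action greater than $3R$, so their degeneracy plays no role below level $R$. Apply Lemma \ref{confine} in $T^*N$, with an almost complex structure that agrees with ours on $D(r_1)$. We find that $I^a$ is a direct summand of the action-less-than-$a$ Floer complex of $H''$, namely the one given by the free homotopy classes that become trivial in $P$.

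The isomorphism of Theorem \ref{asthm} sends $\gamma_j$ to $x_j$, as there are no generators of lower action. Moreover $|\cS_{H''}-\cS_H|<1$, so $\{\cS_{H''}<R-1\}\subset\{\cS_H\leq R\}$. Definition \ref{barrier}(c) now gives
\begin{equation}\label{nonzero} [x_0+x_2]\neq0\quad\text{in }H(I^{R-1}). \end{equation}

\emph{Step 5: A class moved by the rotation.}
In $CF^1(H')$ the boundary $\partial x_0$ belongs to $O^1$. So $\partial x_0=\Phi w$ for a cycle $w\in CF^1(G')$. Since $\bar G$ is autonomous and $\|G'-\bar G\|<1/3$, Proposition \ref{spread} gives $v\in CF^2(G')$ with $\partial v=(\T+1)w$. Put
\[ z=(\T+1)x_0+\Phi v+\mathcal Kw\in CF^2(H'). \]
By (\ref{homotopy}),
\[ \partial z=(\T+1)\Phi w+\Phi(\T+1)w+\partial\mathcal Kw=0. \]
Both $\Phi v$ and $\mathcal Kw$ lie in $O^2$. So by (\ref{permute}) the image of $(\T+1)z$ in $I^2$ is $(\T+1)^2x_0=x_0+x_2$. By (\ref{nonzero}), the class $(\T+1)[z]$ is nonzero in $HF^{R-1}(H')$. Since $R-1=2+3C$ and $\|H'-F'\|<C$, this contradicts Proposition \ref{spread}.
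\end{proof}

\section{Estimating the barrier}\label{estimate}

We now prove Theorem \ref{exist}. The hypothesis on $\pi_1(N)$ implies that $\dim N\geq2$. Otherwise it enters only through the following known fact (see \cite{DM,FHTV}).

\begin{lemma}\label{icc}
A finitely generated group which is not virtually nilpotent has an infinite quotient $Q$ in which every element other than the identity has an infinite conjugacy class.
\end{lemma}

\begin{proof}
Finitely generated virtually nilpotent groups are finitely presented. So by Zorn's lemma there is a quotient $Q$ which is not virtually nilpotent, but all of whose proper quotients are. Suppose that $x\neq1$ has a finite conjugacy class in $Q$. The normal closure $B$ of $x$ is then centralized by a subgroup $Q_0$ of finite index. The group $Q_0/(Q_0\cap B)$ embeds in $Q/B$ and so is virtually nilpotent, while $Q_0\cap B$ is central in $Q_0$. Thus $Q_0$ and $Q$ are virtually nilpotent, a contradiction.
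\end{proof}

Fix such a quotient $Q$ of $\pi_1(N)$. Let $\hat N\to N$ be the corresponding regular cover, with the lifted metric. Put $\ep=r/3$.

\subsection{Words, costs and strands}

Choose distinct points $o_j$ ($j\in\Z/3\Z$) in a coordinate ball of $N$, with lifts $\hat o_j\in\hat N$. A \emph{move} is a triple of smooth paths $c_j\co[0,1]\to N$, constant near the endpoints, such that $c_j(0)=o_j$ and the three points $c_j(t)$ are distinct for each $t$. We fix the following finite list of moves.
\begin{itemize}
\item For each $j$, and each element of a finite symmetric generating set of $\pi_1(N,o_j)$, we take one move in which $c_j$ is a loop representing that element and the other two paths are constant. These exist because $\dim N\geq2$. We call them \emph{letters}.
\item We take one \emph{closing move}, contained in the coordinate ball, with $c_j(1)=o_{j+1}$.
\end{itemize}

Choose $\delta>0$ so that $4\delta$ is less than the injectivity radius of $N$, and less than $\dist(c_i(t),c_j(t))$ for all these moves, all $t$ and all $i\neq j$. For each move choose a smooth vector field $Y_t$ on $N$, vanishing for $t$ near $0$ and $1$, with $Y_t(c_j(t))=\dot c_j(t)$. Define also
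\[ V_t(q)=f\left(\min_j\dist(q,c_j(t))\right), \]
where $f$ is a fixed smooth nondecreasing function which equals $s^2$ near $s=0$ and is constant for $s\geq\delta$. Finally put
\[ \ell(t,q,v)=\max_{0\leq a\leq\ep}\left(a|v-Y_t(q)|-\frac{a^2}2\right)+V_t(q). \]
This function is nonnegative. It vanishes exactly when $(q,v)=(c_j(t),\dot c_j(t))$ for some $j$.

A \emph{word} of length $m$ is a sequence of $m$ letters. Concatenation defines $c_j,Y_t,V_t$ and $\ell$ for $t\in[0,m]$. Every triple of classes $[c_j]\in\pi_1(N,o_j)$ arises from some word. A word is \emph{null} if all three classes are trivial. A \emph{strand} of a word is a lift to $\hat N$ of one of its paths $c_j\co[0,m]\to N$, and $j$ is the \emph{type} of the strand. Distinct strands are more than $4\delta$ apart at all times.

For a $W^{1,2}$ path $q$ in $N$ or $\hat N$ and an interval $I$ in its domain, let
\[ \cost(q,I)=\int_I\ell(t,q,\dot q)\,dt. \]
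This is additive in $I$ and continuous in $q$. For $0<a\leq\ep$ the definition of $\ell$ gives
\begin{equation}\label{length} \int_I|\dot q-Y_t(q)|\,dt\leq\frac{\cost(q,I)}a+\frac{a|I|}2. \end{equation}

\begin{lemma}\label{label}
There is $\eta>0$ with the following property. For any word, any interval $I$ of positive length with integer endpoints, and any path $q$ in $\hat N$ with $\cost(q,I)\leq2\eta$, there is a unique strand which stays at distance less than $\delta$ from $q$ throughout $I$.
\end{lemma}

\begin{proof}
Fix a letter, and let $q_k\co[0,1]\to N$ be paths whose costs tend to zero. By (\ref{length}), $\int|\dot q_k-Y_t(q_k)|\,dt\to0$. So if $\psi_t$ is the flow of $Y_t$, the lengths of the paths $\psi_t^{-1}(q_k(t))$ tend to zero. A subsequence of the $q_k$ therefore converges uniformly to an integral curve of $Y_t$. The function $V_t$ vanishes along this curve, so the curve is one of the $c_j$.

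There are finitely many letters. Hence for small $\eta$, every path of cost at most $2\eta$ over a single letter stays within $\delta$ of some $c_j$, and each of its lifts stays within $\delta$ of a strand. The strands obtained on adjacent unit intervals are within $2\delta$ of each other at the common endpoint, so they coincide. The same observation gives uniqueness.
\end{proof}

We call this strand the \emph{label} of $q$ on $I$. Among paths with $\cost(q,I)\leq2\eta$ the label is locally constant.

\subsection{Raising the barrier}

\begin{dfn}
A word of length $m\geq1$ is \emph{$R$-rigid} if the following holds. Let $(q_s)_{0\leq s\leq1}$ be a continuous family in $W^{1,2}([0,m],\hat N)$, with no condition at the endpoints of $[0,m]$. If all the $q_s$ have cost at most $R$, and $q_0$ and $q_1$ have cost at most $2\eta$, then $q_0$ and $q_1$ have the same label.
\end{dfn}

\begin{prop}\label{rigid}
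For every $R$ there is a null $R$-rigid word.
\end{prop}

\begin{proof}
Every nonempty word is $2\eta$-rigid, because labels are locally constant. Let $W$ be a null $R$-rigid word of length $m$, where $R\geq2\eta$. It suffices to construct a null $(R+\eta)$-rigid word. Put
\[ \Lambda=2\delta+\frac{R+\eta}\ep+m\left(\frac\ep2+\max|Y|\right). \]
By (\ref{length}), a path of cost at most $R+\eta$ over $W$ has length at most $\Lambda-2\delta$.

\emph{The new word.} We take
\[ W'=W\,(u_2W\bar u_2)\cdots(u_{n-1}W\bar u_{n-1})\,W, \]
where $n\geq4$, the words $u_i$ are chosen below, and $\bar u_i$ is a word representing the inverses of the three classes of $u_i$. Thus $W'$ is null. Let $m'$ be its length, and let $I_i=[t_i,t_i+m]$, for $1\leq i\leq n$, be the intervals occupied by the displayed copies of $W$. Call $i$ \emph{interior} if $1<i<n$.

The strands of $W'$ restrict bijectively to the strands of each copy of $W$. The strand starting at $x\hat o_j$, where $x\in Q$, is at the point $xy_{ij}\hat o_j$ at both ends of $I_i$. Here $(y_{i0},y_{i1},y_{i2})\in Q^3$ depends only on $u_i$, and can be prescribed arbitrarily for interior $i$. We arrange that
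\begin{equation}\label{separate}
\begin{array}{c}\text{any two distinct strands are more than $\Lambda$ apart}\\ \text{at time $t_i$ for some interior $i$.}\end{array}
\end{equation}
Let $u_2$ be empty. Up to the action of $Q$, only finitely many pairs of distinct strands are within $\Lambda$ at time $t_2$. We add one word $u_i$ for each such pair. Say the two strands start at $\hat o_j$ and $x\hat o_k$.
\begin{itemize}
\item If $j=k$ then $x\neq1$ has an infinite conjugacy class. Choose $y_{ij}=y$ with
\[ \dist(y\hat o_j,xy\hat o_j)=\dist(\hat o_j,y^{-1}xy\,\hat o_j)>\Lambda. \]
\item If $j\neq k$, choose $y_{ij}=1$ and $y_{ik}=y$ with $\dist(\hat o_j,xy\hat o_k)>\Lambda$. This is possible because $Q$ is infinite.
\end{itemize}
This gives (\ref{separate}). We repeat $u_2$ if necessary to ensure that $n\geq4$.

\emph{Rigidity.} Let $(q_s)$ be a family over $W'$ with costs at most $R+\eta$, such that $q_0$ and $q_1$ have cost at most $2\eta$. Suppose that $q_0$ and $q_1$ have different labels. Consider the closed sets
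\[ B_i=\{s\in[0,1]\mid\cost(q_s,I_i)\geq R\}. \]
For $s\in B_i$ the total cost of $q_s$ outside $I_i$ is at most $\eta$. In particular the $B_i$ are disjoint.

For $s$ in the compact set $\Sigma=\{0,1\}\cup B_1\cup B_n$, the path $q_s$ has a label $\sigma(s)$ on $[m,m'-m]$. The function $\sigma$ is locally constant on $\Sigma$, and $\sigma(0)\neq\sigma(1)$. Let $b$ be the first point of $\Sigma$ with $\sigma(b)\neq\sigma(0)$, and let $a$ be the last point of $\Sigma\cap[0,b]$ with $\sigma(a)=\sigma(0)$. Then
\[ a<b,\qquad\sigma(a)\neq\sigma(b),\qquad(a,b)\cap\Sigma=\varnothing. \]
By continuity, the costs of $q_s$ on $I_1$ and on $I_n$ are at most $R$ for all $s\in[a,b]$.

For interior $i$, the labels of $q_a$ and $q_b$ on $I_i$ are $\sigma(a)$ and $\sigma(b)$. Since $W$ is $R$-rigid, $B_i$ meets $[a,b]$ for every interior $i$. Put
\[ B=[a,b]\cap(B_2\cup\dots\cup B_{n-1}). \]
If $s\in B\cap B_i$, then $q_s$ has a label $\lambda_-$ on $[0,t_i]$ and a label $\lambda_+$ on $[t_i+m,m']$. These are also its labels on $I_1$ and $I_n$. The rigidity of the first and last copies of $W$ shows that $\lambda_-$ and $\lambda_+$ do not depend on $s\in B$.

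For each interior $i$, pick $s\in B\cap B_i$. The path $q_s|_{I_i}$ has length at most $\Lambda-2\delta$. It starts within $\delta$ of $\lambda_-(t_i)$ and ends within $\delta$ of $\lambda_+(t_i+m)=\lambda_+(t_i)$. So $\lambda_-$ and $\lambda_+$ are within $\Lambda$ of each other at every interior $t_i$. By (\ref{separate}), they are the same strand $\lambda$.

Let $s_*=\min B$, with $s_*\in B_i$. Since $n\geq4$ there is an interior $k\neq i$. The cost of $q_s$ on $I_k$ is less than $R$ for all $s\in[a,s_*]$. The label on $I_k$ is $\sigma(a)$ at $s=a$ and $\lambda$ at $s=s_*$. Rigidity of $W$ gives $\sigma(a)=\lambda$. The same argument on $[\max B,b]$ gives $\sigma(b)=\lambda$. This contradicts $\sigma(a)\neq\sigma(b)$.
\end{proof}

\subsection{The Hamiltonian}

\begin{proof}[Proof of Theorem \ref{exist}]
Take a null $R$-rigid word, of length $m$, and follow it by the closing move. Extend $Y_t$, $V_t$ and $\ell$ periodically with period $\tau=m+1$. Let $\gamma_j\co\R/3\tau\Z\to N$ be the integral curve of $Y_t$ starting at $o_j$. Then $\gamma_j=\gamma_0(\cdot+j\tau)$. These loops are contractible, since the word is null and the closing move lies in a ball. They are the only $3\tau$-periodic loops of cost zero.

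Suppose that $\gamma_i$ and $\gamma_j$ are joined by a path of loops of cost at most $R$. Restrict the loops to $[0,m]$ and lift the resulting family to $\hat N$. Its two ends are strands, of types $i$ and $j$, and rigidity says that they coincide. So $i=j$.

Choose a smooth convex function $k\co[0,\infty)\to[0,\infty)$ which vanishes exactly on $[0,\ep^2]$ and is affine near infinity. Choose a cutoff $\chi$ equal to $1$ on $[0,2\ep]$ and to $0$ on $[3\ep,\infty)$. For $\mu>0$ put
\[ H_0(t,q,p)=\tfrac12|p|^2+\mu k(|p|^2)+\chi(|p|)\left(p(Y_t(q))-V_t(q)\right). \]
The last term has zero fiberwise Hessian except where $2\ep\leq|p|\leq3\ep$, and there the fiberwise Hessian of $k(|p|^2)$ is uniformly positive. So $H_0$ has positive definite fiberwise Hessian for large $\mu$. It has the form $a|p|^2+b$ near infinity.

For $|p|\geq3\ep=r$ we have $H_0=h_0(|p|)$, where $h_0(\rho)=\frac12\rho^2+\mu k(\rho^2)$. Convexity gives $k(\rho^2)\leq\rho^2k'(\rho^2)$, so for $\rho\geq r$
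\[ \rho h_0'(\rho)-h_0(\rho)\geq\mu r^2k'(r^2). \]
This exceeds $R$ for large $\mu$.

Let $L_0$ be the Legendre transform of $H_0$. Restricting the maximum that defines $L_0$ to $|p|\leq\ep$ gives
\[ L_0\geq\ell. \]
If $|v-Y_t(q)|<\ep$, the covector dual to $v-Y_t(q)$ is a critical point of the concave function $p\mapsto p(v)-H_0(t,q,p)$, and so is its maximum point. In this region, therefore,
\[ L_0(t,q,v)=\ell(t,q,v)=\tfrac12|v-Y_t(q)|^2+V_t(q). \]
It follows that the action of $L_0$ on $3\tau$-periodic loops is nonnegative and vanishes exactly at the $\gamma_j$. Its second variation at $\gamma_j$ is
\[ \xi\mapsto\int_0^{3\tau}\left(|\nabla_t\xi-\nabla_\xi Y_t|^2+2|\xi|^2\right)dt, \]
which is positive definite. Since $L_0\geq\ell$, no two of the $\gamma_j$ are joined by a path of loops of action at most $R$.

Finally let $H(t,q,p)=\tau H_0(\tau t,q,p)$. This function is $1$-periodic and convex. The change of time variable preserves the actions of loops, so conditions (b) and (c) of Definition \ref{barrier} hold. Condition (a) holds with $h=\tau h_0$, because $\tau\geq1$.
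\end{proof}

\end{document}
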